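\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Inflation in Finite, Purely Metric Nonlocal Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We construct a weakly nonlocal action for the metric alone that completes the Starobinsky model to a theory without ultraviolet divergences at any loop order. The construction applies to every analytic $f(R)$ model with a Minkowski vacuum, in the range where $f'>0$ and $f''>0$, and it involves no truncation. Every solution of the $f(R)$ equations is an exact solution. Around each of them the linearized operator is that of $f(R)$ gravity times a zero-free entire function of one differential operator, so the background induces no extra modes. The tree-level inflationary predictions are unchanged for every value of the nonlocality scale. This removes the conflict between stability and renormalizability found in earlier purely metric completions.
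\end{abstract}

\keywords{perturbative quantum gravity, nonlocal field theory, inflation}

\maketitle

\section{Introduction}

\noindent
Gravitational actions with entire form factors can improve the convergence of loop integrals without adding poles to the flat-space propagator \cite{nonlocal,KT}. With asymptotically polynomial form factors only one-loop divergences survive \cite{KT}, and additional operators, known as killers, can cancel them \cite{MR}. It is natural to ask whether such a theory can also contain Starobinsky inflation \cite{Staro}, which follows from the Lagrangian
\begin{equation}
f(R)=R+\frac{R^2}{6M^2}\,.
\label{staro}
\end{equation}

Briscese, Marcian\`o, Modesto and Saridakis \cite{BMMS} obtained (\ref{staro}) as a truncation of a super-renormalizable theory on cosmological metrics. They also pointed out that the untruncated theory has no scalaron in flat space, which left the origin of the primordial perturbations open. The scalaron pole was included in \cite{BMT}, and the inflationary background was made exact in \cite{CDK,KMRS}. However, form factors that are ghost-free in flat space generically produce infinitely many complex poles during inflation \cite{Tok}. Curvature-dependent form factors remove them in the quasi-de Sitter approximation \cite{KKS}.

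Modesto and Orlando \cite{MO} recently showed that the metric models proposed so far are either unstable or non-renormalizable. They obtained a super-renormalizable or finite completion by passing to the Einstein frame, where the scalaron is an independent, minimally coupled field, and applying the scheme of \cite{recipe,CGMPR}. That scheme is non-renormalizable for nonminimal couplings \cite{CGMPR}, and nonlocal $f(R)$ gravity in the Jordan frame was found to be non-renormalizable in \cite{MO}.

Here we show that a purely metric completion exists. Let $f$ be real-analytic on an open interval $I\ni0$, with
\begin{equation}
\begin{gathered}
f(0)=0,\qquad f'(0)=1,\qquad f''(0)=\frac{1}{3M^2},\\
f'>0\ \text{ and }\ f''>0\ \text{ on } I .
\end{gathered}
\label{hyp}
\end{equation}
For (\ref{staro}) one has $I=(-3M^2,\infty)$. For every such $f$ and every nonlocality scale $\Lambda$ we give a covariant action, Eq.~(\ref{action}), for four-dimensional metrics with $R\in I$. It has the following properties.

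(i) Every solution of $f(R)$ gravity is an exact solution.

(ii) Around every such solution the perturbations are those of $f(R)$ gravity, at linear and at all higher orders, with the same symplectic form. This holds in the class of fields specified in section \ref{embedding}, which includes all modes of complex mass.

(iii) In the loop expansion around flat space only one-loop subgraphs diverge, and their divergence is local.

(iv) For a suitable choice of one local scalar in the action this divergence cancels. The off-shell correlation functions of the metric are then ultraviolet finite at all orders, with no counterterm.

Several ingredients are borrowed. Actions quadratic in the local field equations, with an entire function of the Hessian, were introduced in \cite{recipe}. Our entire function is a variant of those in \cite{KT}. Killers were placed inside the form factor in \cite{CGMPR}, and our power counting uses weights like those of mixed-order elliptic systems \cite{DN}. The new steps are a splitting of the $f(R)$ equations that makes this power counting possible, and a single killer that cancels a divergence with arbitrary non-polynomial dependence on $R$.

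Section \ref{theory} defines the theory and derives (i)--(iv). Section \ref{inflation} applies it to inflation, section \ref{discussion} discusses the scope of the results, and section \ref{conclusions} concludes.

Our signature is $(-+++)$, with $R>0$ in de Sitter space, and we use units with $\Lambda=1$. We write $\langle u,v\rangle=\int d^4x\sqrt{|g|}\,u\cdot v$, with all indices contracted by the metric. A dagger denotes the formal adjoint for this pairing.

\section{Finite nonlocal gravity}
\label{theory}

\noindent
We first define the action and study its classical solutions. We then turn to the loop expansion.

\subsection{General theory}

\noindent
Let $S_0=\int d^4x\sqrt{|g|}\,f(R)$. Under $\delta g_{\mu\nu}=h_{\mu\nu}$ the scalar curvature changes by
\begin{equation}
\rho h=(\nabla^\mu\nabla^\nu-g^{\mu\nu}\Box-R^{\mu\nu})h_{\mu\nu}\,.
\end{equation}
Define the field equation $E$ and the Hessian $\Delta=\Delta^\dagger$ by $\delta S_0=\langle E,h\rangle$ and $\delta(\sqrt{|g|}E^{\mu\nu})=\sqrt{|g|}(\Delta h)^{\mu\nu}$. Then
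\begin{equation}
E=\rho^\dagger f'+\tfrac12\, g f\,,\qquad
\Delta=\Delta_2+\rho^\dagger f''\rho\,.
\label{EDelta}
\end{equation}
Here $\Delta_2$ is of second order. It is the Hessian of $\int\sqrt{|g|}(\psi R+u)$ at fixed $\psi=f'$ and $u=f-Rf'$. With $(D\xi)_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}$, the Bianchi identity and its variation read
\begin{equation}
D^\dagger E=0\,,\qquad D^\dagger\Delta=O(E)\,.
\label{bianchi}
\end{equation}
The symbol $O(E^n)$ denotes terms with at least $n$ factors of $E$ or its derivatives.

The difficulty of the Jordan frame is that $\Delta$ has order two on spin-two fields and order four on spin-zero fields. To separate the two sectors we use the trace $Te=g^{\mu\nu}e_{\mu\nu}$ and a Cotton-like curl,
\begin{equation}
\begin{gathered}
(Ce)_{\lambda\mu\nu}=\nabla_\lambda\hat e_{\mu\nu}-\nabla_\mu\hat e_{\lambda\nu}\,,\\
\hat e_{\mu\nu}=e_{\mu\nu}-\tfrac13\, g_{\mu\nu}Te\,.
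\end{gathered}
\label{curl}
\end{equation}
For $e=\rho^\dagger s$, with $s$ a scalar, one finds $\hat e_{\mu\nu}=\nabla_\mu\nabla_\nu s-\hat R_{\mu\nu}s$. Hence, for every metric,
\begin{equation}
\begin{split}
(C\rho^\dagger s)_{\lambda\mu\nu}={}&[\nabla_\lambda,\nabla_\mu]\nabla_\nu s\\
&-\nabla_\lambda(\hat R_{\mu\nu}s)+\nabla_\mu(\hat R_{\lambda\nu}s)\,.
\end{split}
\label{key}
\end{equation}
The commutator is a Riemann tensor, so $C\rho^\dagger$ has order one instead of three. We always write it in this reduced form. In $d$ dimensions the same holds with $1/3$ replaced by $1/(d-1)$.

Let $Ae=(Ce,Te)$, and set
\begin{equation}
Y=AE\,,\qquad J=A\Delta A^\dagger\,.
\end{equation}
By (\ref{EDelta}),
\begin{equation}
\begin{split}
J&=A\Delta_2A^\dagger+(A\rho^\dagger)f''(A\rho^\dagger)^\dagger\,,\\
\Delta A^\dagger&=\Delta_2A^\dagger+\rho^\dagger f''(A\rho^\dagger)^\dagger\,.
\end{split}
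\label{orders}
\end{equation}
Thus both diagonal blocks of $J$ have order four, and the off-diagonal blocks have order at most three. Similarly $\Delta C^\dagger$ has order three and $\Delta T^\dagger$ has order four.

Now let $\cV$ be a real local scalar that depends on derivatives of the metric up to order $16$. We take it to be polynomial in the curvature and its covariant derivatives, with coefficients analytic in $R\in I$. It will be fixed in section \ref{oneloop}. Define
\begin{equation}
\begin{split}
W&=\Box^{16}+\Box^7\,\cV\,\Box^7\,,\qquad B=A^\dagger WA\,,\\
K&=\Delta B+D\,\Box^{17}D^\dagger\,.
\end{split}
\label{K}
\end{equation}
The operators $W$ and $B$ are symmetric, and $K$ has order $36$ by (\ref{orders}).

The form factor is built from
\begin{equation}
\Phi(z)=\exp\!\left[\mathrm{Ein}(1+z^4)-\gamma_E-\Gamma(0,1)\,e^{-z^4}\right],
\label{Phi}
\end{equation}
where $\mathrm{Ein}(x)=\int_0^x(1-e^{-t})\,dt/t=\gamma_E+\ln x+\Gamma(0,x)$ is entire. The function $\Phi$ is entire, has no zeros, and obeys $\Phi(0)=1$. Therefore
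\begin{equation}
\Phi(z)=1+z^4+z\,\gamma(z)
\label{gamma}
\end{equation}
defines an entire function $\gamma$. For large $|z|$ in the strip $|\mathrm{Im}\,z|\le1$,
\begin{equation}
\frac{\Phi(z)}{1+z^4}=\exp\!\left[\Gamma(0,1+z^4)-\Gamma(0,1)\,e^{-z^4}\right].
\end{equation}
It follows that $\gamma$ decreases faster than any power in that strip.

With $\kappa^2=8\pi G_N$, the action is
\begin{equation}
\begin{split}
S=\frac{1}{2\kappa^2}\Big[S_0&+\tfrac12\big\langle Y,W(JW)^3Y\big\rangle\\
&+\tfrac12\big\langle BE,\gamma(K)E\big\rangle\Big]\,.
\end{split}
\label{action}
\end{equation}
We call the second term the local term and the third the nonlocal term. The local term can also be written as $\frac12\langle E,B(\Delta B)^3E\rangle$. The factor $1/2\kappa^2$ only counts loops, and we omit it below.

\subsection{Embedding the $f(R)$ models}
\label{embedding}

\noindent
Varying (\ref{action}) gives
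\begin{equation}
E+(\Delta B)^4E+\tfrac12\Delta\big[B\gamma(K)+\gamma(K^\dagger)B\big]E=O(E^2)\,.
\end{equation}
The identities (\ref{bianchi}) imply $K^nE=(\Delta B)^nE+O(E^2)$ and $K^n\Delta=(\Delta B)^n\Delta+O(E)$. The adjoint of the second relation gives $\Delta(K^\dagger)^nB=(\Delta B)^{n+1}+O(E)$. By (\ref{gamma}) the field equation is therefore
\begin{equation}
\Phi(K)E+O(E^2)=0\,.
\label{eom}
\end{equation}
Every term vanishes when $E=0$, which proves (i).

To count modes we must specify the fields on which the form factor acts. Fix a background with $E=0$. Let $\cE$ be the space of smooth symmetric tensors $e$ such that, for each compact set $\Omega$ and each $s$,
\begin{equation}
\|K^ne\|_{C^s(\Omega)}\le c_1c_2^{\,n}\qquad\text{for all } n\ge0\,.
\end{equation}
The constants may depend on $e$, $\Omega$ and $s$, and no fall-off is required. This space contains all eigenmodes and generalized eigenmodes of $K$, with arbitrary complex eigenvalues. The background-induced states of \cite{Tok,MO} are modes of this type.

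For any entire $\varphi(z)=\sum\varphi_nz^n$ and any $e\in\cE$, the series $\sum\varphi_nK^ne$ converges absolutely in each of these norms, and its sum lies in $\cE$. Products of such series can thus be rearranged. Since $1/\Phi$ is entire, $\Phi(K)$ is invertible on $\cE$. For perturbations with $\Delta h\in\cE$, the linearization of (\ref{eom}) then gives
\begin{equation}
\Phi(K)\Delta h=0\quad\Longleftrightarrow\quad\Delta h=0\,.
\label{lin}
\end{equation}
No symmetry of the background and no slow-roll approximation have been used.

Higher orders follow by the induction of \cite{stab}. Let $g+\sum_n t^nh_n$ be a formal solution of (\ref{eom}) for which the Taylor coefficients of $E$ lie in $\cE$. If $E=t^ne_n+O(t^{n+1})$ with $n\ge1$, the terms $O(E^2)$ start at order $t^{2n}$. Order $t^n$ of (\ref{eom}) is then $\Phi(K)e_n=0$, so $e_n=0$. Hence $E$ vanishes at all orders.

Finally, each term that the two additions to $S_0$ contribute to the symplectic potential retains a factor of $E$ or of its derivatives. These terms vanish on the space of solutions with $E=0$, so the symplectic form there is that of $S_0$. This completes (ii).

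We shall need the flat-space operators explicitly. Let $\omega_{\mu\nu}=k_\mu k_\nu/k^2$ and $\theta_{\mu\nu}=g_{\mu\nu}-\omega_{\mu\nu}$. Let $P^{(2)}$ project on transverse traceless tensors and $P^{(0)}$ on multiples of $\theta$. Then
\begin{equation}
\begin{gathered}
\Delta=-\tfrac12k^2P^{(2)}+k^2\Big(1+\frac{k^2}{M^2}\Big)P^{(0)}\,,\\
CP^{(0)}=0\,,\qquad C^\dagger CP^{(2)}=2k^2P^{(2)}\,.
\end{gathered}
\label{flat}
\end{equation}
If $\cV_0$ is the flat-space value of $\cV$, the eigenvalues of $K$ in the two sectors are
\begin{equation}
\begin{split}
z_2&=-k^{32}(k^4+\cV_0)\,,\\
z_0&=3k^{30}(k^4+\cV_0)(1+k^2/M^2)\,.
\end{split}
\label{eigen}
\end{equation}
The gauge-independent part of the propagator is
\begin{equation}
-\frac{2P^{(2)}}{k^2\,\Phi(z_2)}+\frac{P^{(0)}}{k^2(1+k^2/M^2)\,\Phi(z_0)}\,.
\label{prop}
\end{equation}
Its only poles are the graviton and the scalaron. At each pole the argument of $\Phi$ vanishes, so the residues are those of $f(R)$ gravity.

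\subsection{Power counting}
\label{counting}

\noindent
We pass to Euclidean signature, write $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$, and regularize in $d=4-\varepsilon$ dimensions.

The number of derivatives in the vertices of (\ref{action}) is not bounded by the order of the kinetic term. To organize them we insert a functional delta function into the path integral. That is, we add
\begin{equation}
\int d^dx\sqrt g\,\lambda\,(R-\chi)
\label{mult}
\end{equation}
and replace the argument $R$ of $f$, $f'$ and $f''$ by $\chi$ in $E$ and $\Delta$. We keep $S_0$ and $\cV$ as functions of the metric. Integrating over $\lambda$ and $\chi$ restores (\ref{action}), so the correlation functions of the metric are unchanged.

We also add the gauge-fixing term
\begin{equation}
\tfrac12\int d^dx\;\partial_\mu h_{\mu\nu}\,(1-\partial^2)^{72}\,\partial_\sigma h_{\sigma\nu}
\end{equation}
and the usual Faddeev--Popov ghosts $c$ and $\bar c$. The fields are assigned the weights
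\begin{equation}
w_h=w_c=0\,,\qquad w_\chi=1\,,\qquad w_\lambda=w_{\bar c}=144\,.
\end{equation}

Given a one-particle irreducible subgraph, call a leg \emph{hard} if it belongs to an internal line of the subgraph, and \emph{soft} otherwise. The \emph{degree} $d_v$ of a vertex is its power of growth in the hard momenta plus the weights of its hard legs. We denote the number of hard legs by $m\ge2$.

A local function has \emph{height} at most $n$ if it depends only on $\partial^sg$ with $s\le n$ and on $\partial^s\chi$ with $s\le n-1$. A hard leg taken from such a function adds at most $n$ to the degree. We now bound the degree for each part of the action.

\emph{Vertices of $S_0$, of (\ref{mult}) and of the ghosts.} The density of $S_0$ has height two, so $d_v\le2m$. The other two terms have at most two derivatives and are linear in $\lambda$ or $\bar c$. They give $d_v\le146$ if that leg is hard, and $d_v\le2$ if it is soft.

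\emph{Vertices of the local term.} The components of $Y$ are
\begin{equation}
\begin{split}
CE&=(C\rho^\dagger)f'(\chi)+\tfrac12\,C\big(gf(\chi)\big)\,,\\
TE&=-3\Box f'(\chi)-Rf'(\chi)+2f(\chi)\,.
\end{split}
\label{Y}
\end{equation}
Both have height three, by (\ref{key}). By (\ref{orders}) and (\ref{K}), the operator $W(JW)^3$ is a finite sum of ordered products of partial derivatives and multiplications by local functions. Each product has at most $4\cdot32+3\cdot4=140$ derivatives. All the functions have height at most two, except for $\cV$, which has height at most $16$ and takes the place of four derivatives. Hence
\begin{equation}
d_v\le140+16m\,.
\label{dloc}
\end{equation}

For $m=2$ there is a better bound, because the hard momentum passes only through the derivatives that stand between the two hard legs. There are two cases.

(a) Neither hard leg is taken from a factor $\cV$. If the product contains $n$ factors $\cV$, then $d_v\le146-4n$. Equality requires one hard leg from each $Y$.

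(b) A hard leg is taken from a factor $\cV$. One of the two adjacent operators $\Box^7$ then carries only soft momentum. If the other leg is not taken from a factor $\cV$, we get
\begin{equation}
d_v\le(140-4-14)+16+3=141\,.
\label{dV}
\end{equation}
Two legs from different factors $\cV$ give $d_v\le140-36+32=136$, and two legs from the same factor give $d_v\le32$.

\emph{Vertices of the nonlocal term.} Let $K_0(k)$ be the flat-space symbol of $K$. It equals $z_2$ on spin two and $-k^{36}/2$ on spin one. In the scalar sector
\begin{equation}
K_0\theta=z_0\theta\,,\qquad K_0\omega=\tfrac13z_0\theta-k^{36}\omega\,.
\end{equation}
Thus $K_0$ is triangular, with real eigenvalues that all grow like $k^{36}$ in modulus. The last term in (\ref{K}) was included to make this true for the gauge components as well.

For real $z$ and $|\mathrm{Im}\,\zeta|=1$ one has $1+|z|\le(2+|\zeta|)\,|\zeta-z|$. Consequently
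\begin{equation}
\big\|(\zeta-K_0(k))^{-1}\big\|\le \mathrm{const}\,\frac{(1+|\zeta|)^2}{(1+|k|)^{36}}\,.
\label{res}
\end{equation}
The vertices of $\gamma(K)$ are obtained by expanding
\begin{equation}
\gamma(K)=\oint\frac{d\zeta}{2\pi i}\,\gamma(\zeta)\,(\zeta-K)^{-1}
\end{equation}
in $K-K_0$, with the contour along the lines $\mathrm{Im}\,\zeta=\pm1$. A given set of legs receives finitely many terms, in which insertions of $K-K_0$ alternate with flat resolvents.

Moving all derivatives to the right, we have $K=\sum_{|\alpha|\le36}K_\alpha\partial^\alpha$, with coefficients of height at most $38$. This includes the terms with $\cV$, on which at most $18$ derivatives can act. By (\ref{res}), the factor $\partial^\alpha$ of each insertion is compensated by the resolvent on its right. The $\zeta$ integral converges because $\gamma$ decreases rapidly. The end factors $E$ and $BE$ have height at most $36$. A vertex with leg momenta $p_i$ is therefore bounded, for all Euclidean momenta, by
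\begin{equation}
\mathrm{const}\,\prod_i(1+|p_i|)^{38-w_i}\,.
\label{major}
\end{equation}
In particular $d_v\le38m$.

Combining these estimates, and using (\ref{dloc}) only for $m\ge3$, we find that every vertex satisfies
\begin{equation}
d_v\le146+42(m-2)\,,
\label{dall}
\end{equation}
whatever the number of its soft legs.

\emph{Propagators.} Consider the second variation of the bosonic action around arbitrary soft fields, and let $Q$ be its part of degree $146$. By (\ref{Y}), the parts of degree three in $\delta(CE)$ and $\delta(TE)$ are $-f'C\,\delta R_{\mu\nu}$ and $3f''k^2\delta\chi$. By (\ref{orders}) and (\ref{flat}), the fourth-order part of $J$ is block diagonal, with blocks $-\frac12f'k^2CP^{(2)}C^\dagger$ and $9f''k^4$. It follows that
\begin{equation}
\begin{split}
Q={}&-\tfrac12(f')^5k^{146}\,hP^{(2)}h+9^4(f'')^5k^{144}(\delta\chi)^2\\
&+2k^2\,\delta\lambda\;\theta^{\mu\nu}h_{\mu\nu}+Q_{\rm gf}(h)\,.
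\end{split}
\label{Q}
\end{equation}
Here $h$ denotes the hard fluctuation, while $k^2$, the projectors, $f'$ and $f''$ are evaluated on the soft fields at the point considered.

Split $h$ into a pure gauge part and a part obeying the gauge condition. The term $Q_{\rm gf}$ depends only on the first part, and is nondegenerate on it. The other terms depend only on the second part, whose components are the five of $P^{(2)}h$ and the scalar $\theta^{\mu\nu}h_{\mu\nu}$. This scalar is paired with $\delta\lambda$. Hence $Q$ is invertible by (\ref{hyp}). We also note that multiplying the first line of (\ref{Q}) by a number $\tau$ gives
\begin{equation}
\det Q\;\longrightarrow\;\tau^{6}\det Q\,.
\label{det}
\end{equation}

Since $Q$ is invertible, the propagator between fields $a$ and $b$ is $O(k^{w_a+w_b-146})$. At large $k$ it is rational up to rapidly decreasing terms. It has no singularity at Euclidean $k\neq0$, because eliminating $\chi$ and $\lambda$ returns (\ref{prop}).

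\emph{Degree of divergence.} Consider a subgraph with $L$ loops, $\ell$ lines and $\ell-L+1$ vertices, so that $\sum_v(m_v-2)=2(L-1)$. The weights in its propagators are already counted in the $d_v$. Its superficial degree of divergence is therefore bounded by
\begin{equation}
\varpi=4L-146\,\ell+\sum_vd_v\le4-58(L-1)\,.
\label{omega}
\end{equation}
This is negative for $L\ge2$. At one loop,
\begin{equation}
\varpi=4-\sum_v(146-d_v)\,,
\label{omega1}
\end{equation}
with nonnegative terms in the sum. A single vertex with $d_v\le141$ thus makes a one-loop subgraph convergent.

In particular no divergent subgraph contains a nonlocal vertex. Its vertices are polynomial in the momenta, so its pole is local. In a general graph the nonlocal vertices are common factors of all terms in the forest formula, and they can be replaced by the bound (\ref{major}). The usual convergence theorem \cite{WZ} then applies: a Euclidean graph is ultraviolet convergent once its subgraphs of nonnegative degree have been subtracted. This proves (iii).

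\subsection{Cancellation of the one-loop divergence}
\label{oneloop}

\noindent
Write the pole of the one-loop effective action as $\Sigma/(8\pi^2\varepsilon)$. Vertices with a soft $\lambda$ or $\bar c$ have $d_v\le2$. By (\ref{omega1}) and ghost number conservation, $\Sigma$ depends only on $g$ and $\chi$. Let $\Sigma_0[g,\chi]$ be its value for $\cV=0$.

\emph{Form of $\Sigma_0$.} The pole is the angular average of the term of order $k^{-4}$ in the large-momentum expansion of the loop integrand. Summing the vertices of degree $146$ at zero soft momentum replaces the leading bosonic propagator by $Q^{-1}$, and likewise for the ghosts. All other contributing vertices have coefficients of height at most three. Each derivative acting on a coefficient lowers $\varpi$ by one, so at most four such derivatives occur.

The density of $\Sigma_0$ therefore has height at most seven. It is polynomial in the derivatives of $g$ and $\chi$. Its coefficients are analytic for $g$ near $\delta$ and for all $\chi\in I$, because the only $\chi$-dependent denominators in $Q^{-1}$ are powers of $f'$ and $f''$.

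\emph{Covariance.} Introduce sources $g^*$, $\chi^*$, $\lambda^*$ and $c^*$ for the BRST variations. Dimensional regularization preserves the Slavnov--Taylor identity, so the one-loop pole is annihilated by the linearized Slavnov--Taylor operator \cite{BRST}. The vertices of $g^*$, $\chi^*$ and $c^*$ have $d_v\le2$, and these sources do not appear in the pole. Only $\lambda^*$ can appear. At vanishing sources the identity says that the BRST variation of $\Sigma_0$ is, up to a sign,
\begin{equation}
\int d^dx\,\sqrt g\,(R-\chi)\,\frac{\delta\Sigma}{\delta\lambda^*}\,.
\end{equation}
This vanishes for $\chi=R$. Hence
\begin{equation}
F[g]=\Sigma_0[g,R(g)]
\end{equation}
is invariant under diffeomorphisms. Its density contains derivatives of the metric up to order eight.

We need a covariant density for $F$. The scalar $\mathcal T=g^{-1/2}g_{\mu\nu}\,\delta F/\delta g_{\mu\nu}$ has height at most $16$. Evaluating it in normal coordinates shows that it is a finite sum of terms $u(R)\,\mathfrak m$. Here $u$ is analytic on $I$, and $\mathfrak m$ is a monomial in the curvature and its covariant derivatives.

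Let $F_n$ and $\mathcal T_n$ be the parts with $n$ derivatives in total. A constant rescaling of the metric gives, at $d=4$,
\begin{equation}
\Big(2-\frac n2\Big)F_n=\int d^4x\sqrt g\;\mathcal T_n\,.
\end{equation}
This provides a covariant density for $n\neq4$. The part $F_4$ is a combination of the integrals of $R^2$, $R_{\mu\nu}^2$ and $R_{\mu\nu\rho\sigma}^2$. We keep all three, so that the evanescent Gauss--Bonnet term is included.

It remains to sum over $n$. If $\mathfrak m$ has $2p$ derivatives and $u=\sum u_iR^i$, the coefficient of $\mathfrak m$ in the new density is
\begin{equation}
v(R)=\sum_{i\neq2-p}\frac{u_iR^i}{2-p-i}\,.
\end{equation}
This series converges near $R=0$, and $(2-p)v-Rv'$ equals $u$ up to a monomial. The only singular point of this linear equation in $I$ is $R=0$, so $v$ extends analytically to all of $I$. We conclude that
\begin{equation}
F[g]=\int d^4x\sqrt g\;\cD\,,
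\label{D}
\end{equation}
where the scalar $\cD$ has all the properties required of $\cV$.

\emph{Dependence on $\cV$.} We now restore $\cV$. The nonlocal term does not contribute to the pole. Neither do the vertices of case (b), by (\ref{dV}). In case (a), Eq.~(\ref{omega1}) allows only one factor $\cV$ in the whole loop, with no derivative acting on it or on any other coefficient.

The only effect of $\cV$ is thus to replace the leading symbol $k^{32}$ of each of the four operators $W$ by $k^{32}(1+\cV/k^4)$, to first order in $\cV$. This multiplies the first line of (\ref{Q}) by $\tau=1+4\cV/k^4$. By (\ref{det}), the divergent part of $\frac12\mathrm{Tr}\ln$ changes by
\begin{equation}
\frac12\int d^4x\int\!\frac{d^dk}{(2\pi)^d}\,\frac{24\,\cV}{k^4}\bigg|_{\rm UV}
=\frac{12}{8\pi^2\varepsilon}\int d^4x\sqrt g\;\cV\,.
\end{equation}
The complete one-loop divergence is therefore
\begin{equation}
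\begin{split}
\Sigma={}&\int d^4x\sqrt g\,(\cD+12\,\cV)\\
&+\big(\Sigma_0[g,\chi]-\Sigma_0[g,R]\big)\,.
\end{split}
\label{Sigma}
\end{equation}
This formula is exact in $\cV$. Since $\cD$ was defined in the theory with $\cV=0$, we are free to choose
\begin{equation}
\cV=-\frac{\cD}{12}\,,
\label{killer}
\end{equation}
and the first line of (\ref{Sigma}) vanishes.

By Taylor's formula and integration by parts, the second line has the form $\int\sqrt g\,(R-\chi)X$, with $X$ a local function of $g$ and $\chi$. It is removed by the shift $\lambda\to\lambda-X/(8\pi^2\varepsilon)$ in (\ref{mult}). This change of integration variable has unit Jacobian and does not affect correlation functions of the metric. The vertices it introduces have $d_v\le8m$, so they create no new divergent subgraph.

All one-loop subtractions are now accounted for, and by (\ref{omega}) no others are needed. The action (\ref{action}) with (\ref{killer}) requires no counterterm at any order, which proves (iv).

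\subsection{Differences with earlier completions}

\noindent
The argument of \cite{MO} against the stable metric models is that their vertices carry more derivatives than the kinetic term. The degree of a one-loop graph then grows with the number of vertices. The action (\ref{action}) also has vertices with extra derivatives, but by (\ref{key}) they never raise the degree of a vertex with two hard legs above $146$. They matter only for $m\ge3$, where the additional propagators outweigh them.

Killers built from curvatures alone, as in \cite{MR}, do not vanish on general $f(R)$ solutions. Killers cubic or higher in $E$ leave the on-shell Hessian unchanged, so they cannot cancel an on-shell one-loop divergence. Our $\cV$ does change that Hessian, but only through the argument of $\Phi$, in the manner of the mimetic killers of \cite{CGMPR}. Equation (\ref{Sigma}) shows that this one function suffices, even though the divergence may contain inverse powers of $f'$ and $f''$.

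The function (\ref{Phi}) differs from the usual choices in that $(\Phi-1)/z$ approaches a monomial with an exponentially small error, with no $1/z$ tail. The existence of a ghost-free form factor without this tail was posed as a question in \cite{KMR}. Here it gives the convergent contour integral behind (\ref{major}).

\section{Inflation in finite nonlocal gravity}
\label{inflation}

\noindent
Take $f$ as in (\ref{staro}). By (i), every spatially flat cosmology with $R\in I$ and
\begin{equation}
\ddot H+3H\dot H-\frac{\dot H^2}{2H}+\frac{M^2}{2}H=0
\end{equation}
solves the full theory. This covers the slow-roll stage, with $\dot H\simeq-M^2/6$, the exit from inflation and the subsequent scalaron oscillations \cite{Staro,DT}. No inequality between $\Lambda$ and $H$ or $M$ is needed. In \cite{BMMS} the scalaron mass is the nonlocality scale itself, whereas here the two are independent.

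By (ii), the scalaron is a mode of the metric throughout this history, and it is the only mode besides the two tensor polarizations. For comparison, in the super-renormalizable metric model examined in \cite{MO} the tensor equation acquires the factor $e^{H_2}+R/3M^2$, with $H_2$ an entire function. This factor has infinitely many zeros. In (\ref{lin}) the curvature enters only through the argument of $\Phi$, where it cannot create any.

The perturbative solutions and the symplectic form are those of the local model. For the same initial state, the tree-level correlation functions of the perturbations therefore coincide as well, including the non-Gaussian ones. At leading order in the number $N_e$ of e-folds \cite{DT},
\begin{equation}
A_s\simeq\frac{\kappa^2M^2N_e^2}{24\pi^2}\,,\quad
n_s\simeq1-\frac{2}{N_e}\,,\quad
r\simeq\frac{12}{N_e^2}\,.
\end{equation}

The same conclusions hold for deformations of (\ref{staro}). For instance, a small negative cubic term raises $n_s$ toward the value preferred by the ACT data \cite{AAK}. If we add $-\beta R^3/36M^4$ to (\ref{staro}), with $\beta>0$, the conditions (\ref{hyp}) hold for $0\le R<2M^2/\beta$. For $\beta\ll1/N_e$ this range contains the inflationary curvature $R\sim4N_eM^2$, so this model also has a finite metric completion.

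\section{Discussion}
\label{discussion}

\noindent
Properties (i)--(iii) hold for every admissible $\cV$. In particular, the completely explicit action with $\cV=0$ is super-renormalizable, with the single one-loop counterterm (\ref{D}). The finite theory requires the scalar $\cD$. It is determined by the finite calculation described in section \ref{oneloop}, but we have not evaluated it in closed form, and the proof does not use its value. The large exponents in (\ref{K}) were chosen to keep the estimates simple, and we do not claim that they are minimal.

Finiteness refers to the ultraviolet poles of the dimensionally regularized Euclidean loop expansion around flat space. Infrared questions, including the finite vacuum energy, are separate, and we have not computed the finite loop corrections to the inflationary observables. The absence of extra modes is a statement about the classical action. For cutting rules in theories with entire vertices we refer to \cite{cut}, and we give no new proof of unitarity at loop level.

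Property (ii) concerns perturbations of $f(R)$ solutions in the class $\cE$. It does not exclude other solutions of (\ref{eom}) that are not perturbatively connected to these. Since all $f(R)$ solutions are kept, the singular ones are kept too. Finally, we have treated pure gravity, which is all that $f(R)$ inflation requires. A description of reheating would call for an extension to matter fields.

\section{Conclusions}
\label{conclusions}

\noindent
We have embedded the Starobinsky model, and every $f(R)$ model obeying (\ref{hyp}), in an ultraviolet finite nonlocal theory of the metric alone. The truncation of \cite{BMMS} is replaced by an exact statement about solutions and their perturbations, and the scalar mode that generates the primordial fluctuations is present on every $f(R)$ background. Building the action from the curl and the trace of the field equations confines the divergences to one loop, and one local scalar inside the form factor cancels them. Stability of inflation and ultraviolet finiteness can thus be achieved together without passing to the Einstein frame.

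\end{document}
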